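\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Rigidity of stable minimal immersions]{Rigidity of stable minimal immersions in asymptotically flat spaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an asymptotically Schwarzschildean 3-manifold of non-negative scalar curvature is Euclidean as soon as it admits an unbounded, complete, two-sided stable minimal immersion. The immersion may be non-proper and may cross itself. For strongly stable hypersurfaces we reach the same conclusion in every dimension, assuming neither a volume bound nor embeddedness; embedded hypersurfaces may have a singular set of codimension seven. Properness can be dropped as well if the ends are allowed to move independently, and an example shows that otherwise it cannot.
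\end{abstract}

\maketitle

\section{Introduction}

The proof of the Positive Mass Theorem by Schoen and Yau \cite{SY79,Sch89} rests on a conflict between non-negative scalar curvature and the presence of a non-compact stable minimal hypersurface. Their hypersurface is obtained by minimizing area in a slab, so that its shape at infinity is under control from the start. A general limit of stable hypersurfaces comes with no such information, and this leads to the question we study.

\begin{problem}
Does positive mass exclude unbounded (strongly) stable minimal hypersurfaces in every dimension, when nothing is known about their behaviour at infinity?
\end{problem}

All ambient manifolds below are connected, orientable and complete, and all hypersurfaces are connected and two-sided. A hypersurface is \textsl{unbounded} if it lies in no compact set. It is \textsl{strongly stable} if the stability inequality also holds for test functions that are constant near infinity, and \textsl{endwise strongly stable} if the constant may change from one end of the hypersurface to another. Precise definitions are in Section \ref{sec:def}. The starting point is the following result of Carlotto.

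\begin{thm}[\cite{Car16}]
Let $(M^n,g)$ be asymptotically Schwarzschildean with non-negative scalar curvature, and let $\Sigma$ be a complete, non-compact, properly embedded minimal hypersurface. Suppose that $n=3$ and $\Sigma$ is stable, or that $4\le n\le7$, $\Sigma$ is strongly stable and $\mathscr H^{n-1}(\Sigma\cap B_r)=O(r^{n-1})$. Then $(M,g)$ is Euclidean.
\end{thm}

For $n=3$, Carlotto, Chodosh and Eichmair extended this to immersions that are either proper or do not cross themselves \cite[Theorems 1.3 and 1.5]{CCE16}. For $4\le n\le 7$, Eichmair and Koerber \cite{EK23} described the ends of properly embedded stable hypersurfaces in general asymptotically flat manifolds, again under the volume bound. They proved rigidity for limits of isoperimetric boundaries, and He, Shi and Yu \cite{HSY24} did so for globally minimizing hypersurfaces. Beyond dimension seven, rigidity theorems for minimizing hypersurfaces with isolated singularities appear in \cite{HSY26}.

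Our first theorem covers all unbounded immersions in dimension three.

\begin{theorem}\label{thm:1}
Let $(M,g)$ be an asymptotically Schwarzschildean 3-manifold with non-negative scalar curvature, and let $\Sigma\to M$ be an unbounded, complete, stable minimal immersion. Then $(M,g)$ is isometric to $\R^3$ and $\Sigma$ is a plane.
\end{theorem}

The second removes the volume bound, the embeddedness and the restriction on the dimension.

\begin{theorem}\label{thm:2}
Let $(M,g)$ be an asymptotically Schwarzschildean manifold of any dimension $n\ge4$ with non-negative scalar curvature. Suppose that $\Sigma$ is unbounded and is one of the following:
\begin{enumerate}
\item[(a)] a proper, strongly stable minimal immersion of codimension one;
\item[(b)] a complete, endwise strongly stable minimal immersion of codimension one, not necessarily proper;
\item[(c)] a strongly stable minimal hypersurface with singularities, in the sense of Definition \ref{def:sing}.
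\end{enumerate}
Then $(M,g)$ is isometric to $\R^n$ and $\Sigma$ is a hyperplane.
\end{theorem}

Both theorems come from a classification in which the Schwarzschild metric plays no role.

\begin{theorem}\label{thm:3}
Let $(M^n,g)$, $n\ge3$, be asymptotically flat of order $\tau>n-3$, and let $\Sigma$ be as in Theorem \ref{thm:1} or Theorem \ref{thm:2}. Assume that the scalar curvature $R$ of $M$ is non-negative along $\Sigma$. Then $\Sigma$ is smooth, properly embedded, totally geodesic and isometric to $\R^{n-1}$, and $R=\Ric(\nu,\nu)=0$ along $\Sigma$.
\end{theorem}

Conversely, a hypersurface with these properties is plainly strongly stable.

The class of surfaces in Theorem \ref{thm:1} is wide enough to contain the limits of stable immersions. We therefore obtain a version of \cite[Corollary 3]{Car16} for surfaces of any area, with arbitrary self-intersections and arbitrary boundary curves.

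\begin{corollary}\label{cor:4}
Let $(M,g)$ be an asymptotically Schwarzschildean 3-manifold with non-negative scalar curvature, other than $\R^3$. For each compact $Z\subset M$ there is a compact $Z'\subset M$ such that no compact, stable, immersed minimal surface with non-empty boundary contained in $M\setminus Z'$ meets $Z$.
\end{corollary}

Let us comment on the hypotheses that remain. For $n\ge4$ strong stability cannot be weakened to stability, since Schwarzschild space contains non-compact area-minimizing hypersurfaces (see \cite{EK23,HSY24}). We allow the metric to differ from the Schwarzschild one by $o(|x|^{2-n})$, and an error $O(|x|^{2-n})$ would make Theorem \ref{thm:2} false \cite[Theorem 5]{EK23}. Two-sidedness and the condition $\tau>n-3$ are discussed in Remark \ref{rem:sharp}. Lastly, in contrast with Theorem \ref{thm:1}, properness cannot simply be deleted from case (a).

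\begin{proposition}\label{prop:5}
For each $n\ge4$ there is an asymptotically Schwarzschildean $n$-manifold of non-negative scalar curvature and positive mass that contains an unbounded, complete, embedded, strongly stable minimal hypersurface. This hypersurface is not proper.
\end{proposition}

In this example $\int_\Sigma(|A|^2+\Ric(\nu,\nu))=-\infty$. We have not settled whether there are non-proper examples for which the integral is finite.

The general plan of the proofs is that of \cite{Sch89,Car16}: one shows that $\Sigma$ has an asymptotically flat end of zero mass, and then applies the Gauss--Bonnet formula or the Positive Mass Theorem to $\Sigma$. There are two obstacles in our setting.
\begin{enumerate}
\item Stability alone gives no curvature estimate when $n\ge8$, and without a volume bound strong stability does not even tell us that $|A|$ is square integrable, because of the Ricci term. We use an $\e$-regularity lemma on intrinsic balls (Lemma \ref{lem:eps}) which only involves the set where $|A|^2$ exceeds the ambient curvature and needs no area bound. Applying De Giorgi's iteration to the inequalities of Schoen, Simon and Yau \cite{SSY75} is an idea of Bellettini \cite{Bel25}, developed further by Hong, Li and Wang \cite{HLW24}; those works deal with Euclidean space.
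\item The hypersurface may have infinitely many ends, ends that stay in a compact set, or singularities. For $n=3$ we exploit the intrinsic area growth of stable surfaces. For $n\ge4$ we single out one end and use a positive mass theorem that tolerates arbitrary other ends. This comes from Witten's method \cite{Wit81} for 3-manifolds and from the recent preprint of Brendle and Wang \cite{BW26} in higher dimension. Singularities are sent to infinity by a conformal change, following \cite{BHHSZ26,BW26}.
\end{enumerate}

\section{Definitions and notations}\label{sec:def}

Metrics are smooth. We write $f=O_j(|x|^{-s})$ if $\partial^if=O(|x|^{-s-i})$ for $0\le i\le j$, and similarly for $o_j$.

\begin{definition}
A complete manifold $(M^n,g)$ is asymptotically flat of order $\tau>0$ if the complement of a compact set is a finite union of ends, each carrying coordinates in the exterior of a ball of $\R^n$ in which $g=\delta+O_2(|x|^{-\tau})$. It is asymptotically Schwarzschildean if each end has a constant $m$, its mass, such that
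\[
g=\Big(1+\frac{m}{2|x|^{n-2}}\Big)^{\frac4{n-2}}\delta+o_2(|x|^{2-n}).
\]
\end{definition}

For a minimal immersion with unit normal $\nu$ and second fundamental form $A$ we set
\[
V=|A|^2+\Ric(\nu,\nu),\qquad Q(\phi)=\int_\Sigma|\nabla\phi|^2-V\phi^2 .
\]
If $R_\Sigma$ is the scalar curvature of $\Sigma$, the Gauss equation reads
\begin{equation}\label{eq:gauss}
2V=R+|A|^2-R_\Sigma .
\end{equation}

\begin{definition}
The immersion is stable if $Q(\phi)\ge0$ for all Lipschitz $\phi$ with compact support. It is strongly stable if $V^+\in L^1(\Sigma)$ and $Q(\phi)\ge0$ for all Lipschitz $\phi$ that are constant outside a compact subset of $\Sigma$. It is endwise strongly stable if the same holds with ``locally constant'' in place of ``constant''.
\end{definition}

The condition $V^+\in L^1$ only says that the inequality for $\phi=1$, namely $\int_\Sigma V\le0$, has a meaning; the value $-\infty$ is allowed. In particular, hypersurfaces that are strongly stable according to \cite[Definition 16]{Car16} are so in our sense.

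\begin{definition}\label{def:sing}
A minimal hypersurface with singularities is an embedded hypersurface $\Sigma\subset M$ of locally finite area in $M$, stationary as a varifold and equal to the regular part of its closure, such that $S=\overline\Sigma\setminus\Sigma$ has Hausdorff dimension at most $n-8$ (and is empty if $n\le 7$). In this case strong stability is tested with Lipschitz functions on $M$ that are constant outside a compact set.
\end{definition}

This is the regularity that area-minimizing boundaries have. If such a $\Sigma$ is stable, then
\begin{equation}\label{eq:SS}
|A|\text{ is unbounded near every point of }S .
\end{equation}
Indeed, by the compactness theorem of Schoen and Simon \cite[Theorem 2]{SS81}, the blow-ups of $\Sigma$ converge smoothly to a tangent cone away from a set of codimension seven. If $|A|$ is bounded, the cone is totally geodesic and hence a hyperplane, and the point is regular by their sheeting theorem \cite[Theorem 1]{SS81}.

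We shall use two further results. The first is \cite[Theorem 1.2]{BC14} with $a=1$; see also \cite{FS80}.

\begin{theorem}[B\'erard--Castillon]\label{thm:BC}
Let $\Sigma$ be a complete, non-compact, orientable surface with Gauss curvature $K$, and let $P\ge0$ be continuous. If $\int P\phi^2\le2\int(|\nabla\phi|^2+K\phi^2)$ for all compactly supported $\phi$, then $P$ is integrable and the area of intrinsic balls grows at most quadratically. Moreover $\Sigma$ is conformally a plane or a cylinder, and in the second case the growth is at most linear.
\end{theorem}

For a metric $\gamma$, a positive function $\rho$ and a constant $c$, put
\[
\cR_c(\gamma,\rho)=R_\gamma-2\Delta\log\rho-c\,|\nabla\log\rho|^2 .
\]

\begin{theorem}[Brendle--Wang]\label{thm:BW}
Let $(N^k,\gamma)$, $k\ge4$, be a complete manifold, one of whose ends is isometric to the exterior of a ball in $\R^k$. Let $\rho>0$ be smooth, with $\rho=1+b|y|^{2-k}+O_\infty(|y|^{1-k})$ on that end. If $\cR_c(\gamma,\rho)>0$ on $N$ for $c=\frac{k+1}{k+2}$, then $b>0$.
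\end{theorem}

This is \cite[Theorem 1.5]{BW26} for the dataset $(N,\gamma,\rho,\frac12\cR_c)$, whose mass is $2b$.

\medskip
\noindent\textbf{Notations.} The dimension of $\Sigma$ is $k=n-1$. We fix a smooth positive function $r$ on $M$ that equals $|x|$ far out in each end, and use the same letter for its pull-back to $\Sigma$. Where $r$ is large, $\Sigma$ is also immersed in Euclidean space, and the subscript $0$ marks the corresponding quantities. Comparing the two connections gives
\begin{equation}\label{eq:comp}
|A_0|\le C(|A|+|\partial g|).
\end{equation}
Intrinsic balls of $\Sigma$ are denoted by $\cB_s(p)$ and balls of $M$ by $B_s(x)$. The constant $C$ may change from line to line.

\section{Proof of the rigidity statements}

We first prove Theorem \ref{thm:3}, whose hypotheses are in force until Section \ref{sec:end}. The initial steps are the same in all dimensions. They only use that $\Sigma$ is stable and that
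\begin{equation}\label{eq:W}
|A|^2\le W+|\Ric(\nu,\nu)|\qquad\text{for some }0\le W\in L^1(\Sigma).
\end{equation}
For $n\ge4$ we may take $W=V^+$. For $n=3$ we may take $W=R+|A|^2$, by \eqref{eq:gauss} and Theorem \ref{thm:BC}. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:eps}
For each $k\ge2$ there is $\e_0>0$ with the following property. Let $0<\Lambda\le1$, and let $g$ be a metric on an open set $U\subset\R^{k+1}$ with $\frac12\delta\le g\le2\delta$, $|\partial g|\le1$ and $|\Rm|\le\Lambda^2$. Let $\Sigma^k\to(U,g)$ be a stable minimal immersion such that $\cB_1(p)$ is relatively compact in $\Sigma$. If
\[
\int_{\cB_1(p)\cap\{|A|>\Lambda\}}|A|^2\le\e_0\Lambda^2,
\]
then $|A(p)|\le2\Lambda$. The same is true for a stable minimal hypersurface with singularities, provided $\cB_1(p)$ is relatively compact in $U$.
\end{lemma}

\begin{lemma}\label{lem:decay}
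We have $|A|+|A_0|=o(r^{-k/2})$, uniformly on $\Sigma$ as $r\to\infty$. In case (c) the set $S$ is compact.
\end{lemma}

\begin{proof}
Let $T=r(p)$ be large, so that $\cB_{T/4}(p)$ lies well inside the region $\{T/2<|x|<2T\}$. Dilate this region by the factor $4/T$, rescaling $W$ like $|A|^2$. Put
\[
\Lambda^2=C_1\big(T^{-\tau}+T^{2-k}\omega(T)\big),\qquad \omega(T)=\int_{\Sigma\cap\{r>T/2\}}W ,
\]
where $\omega$ is computed before the dilation. As $\tau>k-2$ and $\omega(T)\to0$, we have $\Lambda=o(T^{1-k/2})$.

If the constant $C_1$ is large, then $|\Rm|$ and $|\Ric|$ are at most $\Lambda^2/2$ after the dilation. By \eqref{eq:W} we then have $|A|^2\le2W$ on $\{|A|>\Lambda\}$. The integral in Lemma \ref{lem:eps} is thus at most $2(4/T)^{k-2}\omega(T)$, which is less than $\e_0\Lambda^2$ for $C_1$ large. Scaling back gives $|A(p)|\le8\Lambda/T$. The remaining claims follow from \eqref{eq:comp} and \eqref{eq:SS}.
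\end{proof}

Let $\Gamma_T$ denote the level set $\{r=T\}$ in $\Sigma$. We do not yet know that its components are compact.

\begin{lemma}\label{lem:flow}
As $r\to\infty$ we have $|\nabla_0r|\to1$, that is, $x\cdot\nu_0=o(r)$. For $r_0$ large, the flow of $X=\nabla_0r/|\nabla_0r|^2$ identifies $\{r\ge r_0\}$ with $\Gamma_{r_0}\times[r_0,\infty)$, and the resulting map $\Gamma_{r_0}\to\Gamma_T$ multiplies Euclidean lengths by at least $(T/r_0)^{1/2}$. Moreover $T^{-1}\Gamma_T$ is a complete immersed hypersurface of the unit sphere, possibly disconnected, whose second fundamental form tends to zero uniformly as $T\to\infty$.
\end{lemma}

\begin{proof}
All quantities in this proof are Euclidean. The function $f=r^2/2$ has Hessian $g_0\pm(x\cdot\nu_0)A_0=g_0+o(1)$ on $\Sigma$, by Lemma \ref{lem:decay}. Given $\e>0$, choose a regular value $r_1>\inf_\Sigma r$ such that $\nabla_0^2f\ge(1-\e)g_0$ on $\{r\ge r_1\}$. This set is a complete manifold with boundary, and each of its components meets $\Gamma_{r_1}$ because $\Sigma$ is connected.

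Join $\Gamma_{r_1}$ to a given point $p$ of this set by a shortest geodesic. Along it $f'(0)\ge0$ and $f''\ge1-\e$, whence $(f')^2\ge2(1-\e)(f-f(0))$. At $p$ this yields
\[
|\nabla_0r|^2\ge(1-\e)(1-r_1^2/r^2),
\]
which proves the first claim.

For $r\geq r_0$ we thus have $|X|\le2$, so the flow exists and gives the product structure. A vector $Y$ tangent to the level sets and carried by the flow satisfies
\[
\frac{d}{dr}|Y|^2=\frac{2\nabla_0^2r(Y,Y)}{|\nabla_0r|^2}=\frac{2+o(1)}{r}|Y|^2\ge\frac{|Y|^2}r ,
\]
which gives the expansion of lengths. The last claim holds because $r|A_0|\to0$ and $\nu_0$ becomes tangent to the sphere.
\end{proof}

Embeddedness will follow from a simple observation.

\begin{lemma}\label{lem:emb}
A totally geodesic isometric immersion $F:\R^k\to M^{k+1}$, $k\ge2$, that is injective outside a compact set is injective.
\end{lemma}

\begin{proof}
If $F(p)=F(q)$, the two tangent hyperplanes have a unit vector in common. The corresponding lines through $p$ and $q$ are mapped to the same parametrized geodesic. Both leave the compact set, so they agree for large times and hence for all times.
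\end{proof}

\subsection{The proof for $n=3$}

\begin{lemma}\label{lem:proper3}
If $n=3$, then $\Sigma$ is diffeomorphic to a plane, it is properly immersed, and $\Gamma_T$ is a single circle for $T\ge r_0$.
\end{lemma}

\begin{proof}
Suppose that a component of $\Gamma_{r_0}$ is not compact. Being complete, it contains arcs of any length $s$ issuing from a fixed point $p$. Flow such an arc up to the level $r=s$. The region swept out lies in $\cB_{Cs}(p)$. By Lemma \ref{lem:flow} and the co-area formula, its area is at least $s^{5/2}/C$ for large $s$. This contradicts the quadratic growth in Theorem \ref{thm:BC}.

Since $\Sigma$ is unbounded, $\{r\ge r_0\}$ has a component $E$, and we have shown that $E\simeq S^1\times[r_0,\infty)$. The same computation shows that the area of $E$ grows faster than linearly. By Theorem \ref{thm:BC}, $\Sigma$ is a plane. The complement of $E$ is then the disc bounded by $\partial E$, and the lemma follows.
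\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} for $n=3$]
The disc $\{r\le T\}$ lies in an intrinsic ball of radius $CT$, so its area is $O(T^2)$. Since $|K|\le|A|^2+Cr^{-2-\tau}$, the Gauss curvature $K$ is integrable.

The curve $\Gamma_T$ has curvature $(1+o(1))/T$ in $\R^3$, so by Fenchel's theorem its length $L(T)$ is at least $(2\pi-o(1))T$. Its geodesic curvature in $\Sigma$ is also $(1+o(1))/T$, because $\nabla^2(r^2/2)=g+o(1)$ on $\Sigma$ and $|\nabla r|\to1$. The Gauss--Bonnet formula gives
\[
\int_\Sigma K=2\pi-\lim_{T\to\infty}\frac{L(T)}T\le0 .
\]
On the other hand, logarithmic cut-off functions and \eqref{eq:gauss} show that
\[
\int_\Sigma(R+|A|^2)(1+f)^2\le2\int_\Sigma\big(|\nabla f|^2+K(1+f)^2\big)
\]
for all $f\in C_c^\infty(\Sigma)$. Taking $f=0$, we find that $R$ and $A$ vanish along $\Sigma$, that $\int K=0$, and that $L(T)/T\to2\pi$. The right-hand side is therefore minimal at $f=0$, and its first variation gives $K=0$. Thus $\Sigma$ is isometric to $\R^2$, and $\Ric(\nu,\nu)=0$ by \eqref{eq:gauss}.

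Finally, $T^{-1}\Gamma_T$ is a closed spherical curve of length $2\pi+o(1)$ and geodesic curvature $o(1)$. For large $T$ it is $C^1$-close to a great circle traversed once, hence embedded. Lemma \ref{lem:emb} shows that $\Sigma$ is embedded.
\end{proof}

\subsection{The proof for $n\ge4$}

\begin{definition}
A massless end of a Riemannian manifold $(N^k,\gamma)$, $k\ge3$, is a closed domain $E\subset N$ with coordinates in $\{y\in\R^k:|y|\ge T_0\}$ such that $\gamma=\delta+o_1(|y|^{2-k})$ and $R_\gamma\in L^1(E)$. We let $\cD_E$ be the space of Lipschitz functions $\phi$ on $N$ that, outside a compact set, equal a constant $a(\phi)$ on $E$ and vanish off $E$.
\end{definition}

\begin{lemma}\label{lem:ends}
Up to a relatively compact set, each component $E$ of $\{r\ge r_0\}$ is a graph over the exterior of a ball in a hyperplane, and is a massless end of $\Sigma$.
\end{lemma}

\begin{proof}
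The manifold $T^{-1}(\Gamma_T\cap E)$ is connected and complete, of dimension $k-1\ge2$ and sectional curvature $1+o(1)$. By the Bonnet--Myers theorem it is compact, with bounded diameter. Now integrate $|\nabla_0\nu_0|=o(r^{-k/2})$ along the level sets and along the flow lines. As $k/2>1$, we obtain a unit vector $e$ with
\[
|\nu_0-e|=o(r^{1-k/2})\qquad\text{on }E .
\]
Let $\pi$ be the orthogonal projection onto $e^\perp$. By Lemma \ref{lem:flow} we have $x\cdot e=o(r)$ and $X=x/r+o(1)$. Hence $|\pi|=(1+o(1))r$, and $|\pi|$ increases along the flow lines when $r$ is large. For large $T_0$ the set $E\cap\{|\pi|\ge T_0\}$ is therefore connected, and $\pi$ maps it to $\{|y|\ge T_0\}$ as a proper local diffeomorphism. The target is simply connected, so this set is the graph of a function $u$, with
\[
|\partial u|=o(|y|^{1-k/2}),\qquad|\partial^2u|=o(|y|^{-k/2}).
\]
The induced metric is $\delta+du\otimes du+O_1(|y|^{-\tau})=\delta+o_1(|y|^{2-k})$. Lastly, $|A|^2$, $R$ and $R_\Sigma$ are bounded by $W+Cr^{-2-\tau}$, which is integrable on $E$ since $2+\tau>k$.
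\end{proof}

\begin{lemma}\label{lem:one}
At least one of these ends $E$ has $Q\ge0$ on $\cD_E$.
\end{lemma}

\begin{proof}
There is at least one end because $\Sigma$ is unbounded, and in case (b) any of them will do. In cases (a) and (c) the set $\Gamma_{r_0}$ is compact, so there are finitely many, say $E_1,\dots,E_l$.

Suppose that $Q(\phi_i)<0$ for some $\phi_i\in\cD_{E_i}$, for each $i$. Stability forces $a(\phi_i)\ne0$, so we may assume $\phi_i\ge0$ and $a(\phi_i)=1$. Put $\Phi_j=\max\{\phi_1,\dots,\phi_j\}$. Then $\min\{\Phi_j,\phi_{j+1}\}$ has compact support, and so
\[
Q(\Phi_{j+1})=Q(\Phi_j)+Q(\phi_{j+1})-Q(\min\{\Phi_j,\phi_{j+1}\})<Q(\Phi_j).
\]
Thus $Q(\Phi_l)<0$. As $\Phi_l=1$ for large $r$, this contradicts strong stability.
\end{proof}

In the next two lemmas $(N^k,\gamma)$, $k\ge3$, is connected and orientable and has a massless end $E$. We assume that $N$ is either complete, or a minimal hypersurface with singularities in $M$, with $S$ compact and $\gamma$ the induced metric. For $\phi\in\cD_E$ put
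\[
q_\gamma(\phi)=\int_N3|\nabla\phi|^2+R_\gamma\phi^2,\qquad\|\phi\|^2=a(\phi)^2+\int_N|\nabla\phi|^2 .
\]
The Hardy and Poincar\'e inequalities give, for every compact $Z\subset N$,
\begin{equation}\label{eq:hardy}
\int_E\frac{(\phi-a(\phi))^2}{|y|^2}+\int_Z(\phi-a(\phi))^2\le C_Z\int_N|\nabla\phi|^2 .
\end{equation}

\begin{lemma}\label{lem:coerc}
There is no $\sigma>0$ such that $q_\gamma(\phi)\ge\sigma\|\phi\|^2$ for all $\phi\in\cD_E$.
\end{lemma}

\begin{proof}
Suppose that there is one.

\textsl{Step 1: making the end Euclidean.} On $E$ let $\gamma_T=\delta+\zeta(|y|/T)(\gamma-\delta)$, where the cut-off function $\zeta$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Elsewhere let $\gamma_T=\gamma$. In coordinates
\begin{equation}\label{eq:div}
R_\gamma\sqrt{\det\gamma}=\partial_i\Theta^i+O(|\partial\gamma|^2),
\end{equation}
where $\Theta$ is an expression in $\gamma$ and $\partial\gamma$ that is linear in $\partial\gamma$. Use this for both metrics and integrate by parts on $\{|y|\ge T\}$. The boundary terms at $|y|=T$ cancel, and those at infinity vanish because $\Theta=o(|y|^{1-k})$. As $T\to\infty$ we obtain
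\[
|q_\gamma(\phi)-q_{\gamma_T}(\phi)|\le o(1)\int_{|y|\ge T}\big(|\nabla\phi|^2+|y|^{2-2k}\phi^2\big)\le o(1)\|\phi\|^2 ,
\]
by \eqref{eq:hardy} and $2k-2>k$. After decreasing $\sigma$, we may thus assume that $\gamma=\delta$ far out in $E$.

\textsl{Step 2: the case $k=3$.} Here $N$ is complete and spin, and we follow Witten \cite{Wit81}, as adapted to complete manifolds in \cite{BC05}. Let $\mathsf D$ be the Dirac operator. Let $\psi_0$ be a spinor supported in $E$ that is parallel and of unit length far out. If $\psi-\psi_0$ or $\psi$ has compact support, the Lichnerowicz formula and Kato's inequality give
\begin{equation}\label{eq:witten}
4\int|\mathsf D\psi|^2=\int4|\nabla\psi|^2+R_\gamma|\psi|^2\ge q_\gamma(|\psi|)\ge\sigma\big\||\psi|\big\|^2 .
\end{equation}
So $\mathsf D\psi_0$ is at positive $L^2$-distance from $\mathsf D(C_c^\infty)$. Its component $\xi$ orthogonal to this space is a non-zero $L^2$ spinor with $\mathsf D\xi=0$. By completeness there are compactly supported functions $\eta_j\nearrow1$ with $\sup|\nabla\eta_j|\to0$. Applying \eqref{eq:witten} to $\eta_j\xi$ shows that $|\xi|$ is constant, which is impossible since $N$ has infinite volume.

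\textsl{Step 3: construction of a weight for $k\ge4$.} Choose a smooth $f>0$, equal to $|y|^{-k-1}$ far out in $E$, such that $\int f|\phi|\le C\|\phi\|$ on $\cD_E$. This is possible by \eqref{eq:hardy} and a partition of unity. The functional
\[
\tfrac12q_\gamma(\phi)-a(\phi)-\int_N f\phi
\]
is bounded below on $\cD_E$ and does not increase when $\phi$ is replaced by $|\phi|$. Take a non-negative minimizing sequence $\phi_j$. By the parallelogram law it is Cauchy for $q_\gamma$, hence for $\|\cdot\|$. Thus $a(\phi_j)\to a$ and $\phi_j\to u\ge0$ in $H^1_{loc}$, with $(u-a)/|y|\in L^2(E)$ and
\begin{equation}\label{eq:EL}
\int_N3\langle\nabla u,\nabla\chi\rangle+R_\gamma u\chi=a(\chi)+\int_N f\chi\qquad\text{for all }\chi\in\cD_E .
\end{equation}
In particular $-3\Delta u+R_\gamma u=f$, so $u$ is smooth and positive.

Far out in $E$ the function $u-a+|y|^{1-k}/(3(k-1))$ is harmonic and tends to zero. Therefore
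\[
u=a+b|y|^{2-k}+O_\infty(|y|^{1-k}).
\]
Taking $a(\chi)=1$ in \eqref{eq:EL} and integrating by parts gives $3(2-k)|S^{k-1}|\,b=1$. Hence $b<0$, and then $a>0$ because $u>0$. The weight $\rho=(u/a)^{3/2}$ satisfies
\[
\cR_{4/3}(\gamma,\rho)=R_\gamma-\frac{3\Delta u}u=\frac fu>0,\qquad\rho=1+\frac{3b}{2a}|y|^{2-k}+O_\infty(|y|^{1-k}).
\]
If $N$ is complete this contradicts Theorem \ref{thm:BW}, as $\cR_c\ge\cR_{4/3}$ for $c\le1$.

\textsl{Step 4: singularities.} Suppose that $S\neq\emptyset$, so that $k\ge7$. Put $\alpha=k-\frac{13}2$ and $\beta=k-\frac52$. As $\mathscr H^\alpha(S)=0$, there are balls $B_{s_i}(x_i)$, with $x_i\in S$ and $\sum s_i^\alpha<\infty$, such that each point of $S$ lies in infinitely many of them. Let $d_i$ be the distance from $x_i$ in $M$. Since $N$ is minimal,
\[
\Delta d_i^{-\beta}=\beta d_i^{-\beta-2}\big((\beta+2)|\nabla d_i|^2-k+O(d_i^2)\big)\le-d_i^{-\beta}
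\]
where $d_i$ is small. Take a cut-off function $\eta$ with small support, equal to $1$ near $0$, and define
\[
G_0=\sum_is_i^\alpha\,\eta(d_i)\,d_i^{-\beta}.
\]
This function is smooth on $N$ and vanishes outside a small neighbourhood of $S$, where Step 1 has not altered the metric. It satisfies $\Delta G_0\le C-G_0$. For large $i$ we have $G_0\ge s_i^{-4}/C$ on $B_{2s_i}(x_i)$, so $G_0\to\infty$ at $S$. Consequently $\Delta G_0\le0$ outside a compact subset of $N$. Set
\[
G=1+\e G_0,\qquad w=\tfrac27\log G,\qquad\tilde\gamma=e^{2w}\gamma,\qquad\tilde\rho=e^{-(k-2)w}\rho .
\]

The metric $\tilde\gamma$ is complete. Indeed, a divergent path of finite $\gamma$-length converges to a point of $S$. For infinitely many $i$ it has length at least $s_i$ inside $B_{2s_i}(x_i)$, so its $\tilde\gamma$-length is at least $s_i^{1-8/7}/C_\e$, which tends to infinity.

With $c=\frac{k+1}{k+2}$ and $\theta=\frac{k-2}{k+2}$, the formulae for a conformal change give
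\[
e^{2w}\cR_c(\tilde\gamma,\tilde\rho)=\cR_c(\gamma,\rho)-2\Delta w-4\theta|\nabla w|^2-2\theta\langle\nabla w,\nabla\log\rho\rangle .
\]
Since $c,\theta<1$ and $2|\nabla w||\nabla\log\rho|\le3|\nabla w|^2+\frac13|\nabla\log\rho|^2$, the right-hand side is at least
\[
\cR_{4/3}(\gamma,\rho)-2\Delta w-7|\nabla w|^2=\frac fu-\frac{4\e}7\,\frac{\Delta G_0}{G}.
\]
This is positive on $N$ for small $\e$. Nothing has changed far out in $E$, so we again contradict Theorem \ref{thm:BW}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $P\ge0$ is continuous and that
\[
\int_NP\phi^2\le\int_N2|\nabla\phi|^2+R_\gamma\phi^2\qquad\text{for all }\phi\in\cD_E .
\]
Then $P=0$. If $N$ is complete, it is isometric to $\R^k$.
\end{lemma}

\begin{proof}
We have $q_\gamma(\phi)\ge\int|\nabla\phi|^2+P\phi^2$. By Lemma \ref{lem:coerc} there are $\phi_j\in\cD_E$ with $\|\phi_j\|=1$, $a(\phi_j)\ge0$ and $q_\gamma(\phi_j)\to0$. Then $\int|\nabla\phi_j|^2\to0$ and $a(\phi_j)\to1$, so $\phi_j\to1$ in $H^1_{loc}$ by \eqref{eq:hardy}. This shows that $P=0$. The Cauchy--Schwarz inequality for the non-negative form $q_\gamma$ gives $\int R_\gamma\chi=\lim q_\gamma(\phi_j,\chi)=0$ for all $\chi\in C_c^\infty(N)$. Hence $R_\gamma=0$.

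Let $N$ be complete. As in \cite{SY79}, we deform the metric in the direction of its Ricci tensor. If this tensor is not zero, choose $0\le\zeta\in C_c^\infty(N)$ with $\int\zeta|\Ric_\gamma|^2=2$, and put $\gamma_s=\gamma-s\zeta\Ric_\gamma$. The scalar curvature of $\gamma_s$ is $O(s)$, is supported in a fixed compact set, and has integral $2s+O(s^2)$. Writing $a=a(\phi)$ and using \eqref{eq:hardy}, we find for small $s>0$
\begin{align*}
q_{\gamma_s}(\phi)&\ge2\|\nabla\phi\|_{L^2}^2+sa^2-Cs\big(|a|\,\|\nabla\phi\|_{L^2}+\|\nabla\phi\|_{L^2}^2\big)\\
&\ge\|\nabla\phi\|^2_{L^2}+\tfrac s2a^2 .
\end{align*}
This contradicts Lemma \ref{lem:coerc} for $\gamma_s$. So $N$ is Ricci flat. Because of the end $E$ its asymptotic volume ratio is at least one, and the Bishop--Gromov theorem shows that it is $\R^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} for $n\ge4$]
Let $E$ be given by Lemma \ref{lem:one}. By \eqref{eq:gauss}, Lemma \ref{lem:rigid} applies to $\Sigma$ with $P=R+|A|^2$. So $R$ and $A$ vanish along $\Sigma$, and in case (c) the set $S$ is empty by \eqref{eq:SS}. In all cases $\Sigma$ is now complete, hence isometric to $\R^k$, and $\Ric(\nu,\nu)=0$ by \eqref{eq:gauss}.

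Since $\R^k$ has only one end, $\Sigma\setminus E$ is relatively compact. As $E$ is a graph, the immersion is proper and is injective outside a compact set. By Lemma \ref{lem:emb} it is an embedding.
\end{proof}

\subsection{Rigidity of the ambient space}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Theorem \ref{thm:3} applies with $\tau=n-2$. Let $m$ be the mass of the end of $M$ in which $\Sigma$ goes to infinity. As in \cite{Car16,CCE16}, we read off $m$ from the Ricci tensor, which on that end is
\[
\Ric=\frac{(n-2)m}{r^n}\big(\delta-n\,dr\otimes dr\big)+o(r^{-n}).
\]
By Lemma \ref{lem:flow} we have $dr(\nu)\to0$. Since $\Ric(\nu,\nu)=0$, it follows that $m=0$.

Thus $g=\delta+o_2(r^{2-n})$ on this end, and $R$ is integrable there by \eqref{eq:div} and $R\ge0$. So $M$ itself has a massless end. Lemma \ref{lem:rigid}, applied in dimension $n$ with $N=M$ and $P=R$, shows that $M$ is $\R^n$. Being complete and totally geodesic, $\Sigma$ is a hyperplane.
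\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:4}]
Otherwise there are such surfaces $\Sigma_j$ that meet $Z$ and have $r>j$ on the boundary. Fix $r_1$ so large that $Z\subset\{r<r_1\}$ and that $\Delta r^2\ge1$ on every minimal surface in $\{r>r_1-1\}$. For large $j$ choose $p_j\in\Sigma_j$ with $r(p_j)=r_1$. By Schoen's curvature estimate \cite{Sch83}, a subsequence of the pointed immersions $(\Sigma_j,p_j)$ converges to a complete stable minimal immersion $\Sigma$ with $\sup_\Sigma r\ge r_1$.

By Theorem \ref{thm:1}, $\Sigma$ is bounded, and so its curvature is bounded too. The Omori--Yau maximum principle then provides points at which $r\to\sup_\Sigma r$ and $\Delta r^2\le o(1)$. This contradicts the choice of $r_1$.
\end{proof}

\begin{remark}
For smooth $\Sigma$, the proofs of Theorem \ref{thm:3} and of the identity $m=0$ use nothing about the compact part of $M$, which may therefore have a boundary. Together with \cite[Proposition 3.1]{CCE16}, which deals with bounded immersions, this gives the following. In an asymptotically Schwarzschildean 3-manifold with $R\ge0$, $m>0$ and horizon boundary, every complete stable minimal immersion is an embedding of a component of the horizon.
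\end{remark}

\begin{remark}\label{rem:sharp}
(i) Theorem \ref{thm:3} fails for $\tau=n-3>0$. Let $\gamma=u^{4/(n-3)}\delta$ on $\R^{n-1}$, where $u\to1$ at infinity and $-\Delta u$ is non-negative, non-zero and compactly supported. Put $g=\delta+\zeta(x^n/\sqrt{1+|x'|^2})(\gamma-\delta)$ on $\R^n$, where the cut-off function $\zeta$ equals $1$ near $0$. This metric is a product near $\Sigma=\{x^n=0\}$. So $V=0$ and $R=R_\gamma\ge0$ along $\Sigma$, but $\Sigma$ is not flat.

(ii) Theorem \ref{thm:1} fails for one-sided surfaces. Divide the doubled Schwarzschild 3-manifold by the free involution $x\mapsto-m^2x/(4|x|^2)$. The plane $\{x^3=0\}$ descends to a one-sided surface, whose normal variations are the functions that are odd under the involution. The rotationally invariant part of such a function vanishes on the horizon. It has $Q\ge0$ because the static potential is a Jacobi field with no zeros off the horizon. The other Fourier modes have $Q\ge0$ because $V=m\varrho^{-3}<\varrho^{-2}$, where $\varrho\ge2m$ is the area radius.
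\end{remark}

\appendix

\section{A curvature estimate without area bounds}\label{app:A}

Here we prove Lemma \ref{lem:eps}. All constants depend only on $k$.

\subsection{A Caccioppoli inequality above a level}

Let $v=|A|$ and $\lambda\in[\Lambda,2\Lambda]$. Consider the following functions of $v$, which vanish for $v\le\lambda$:
\[
t=(1-\lambda/v)^+,\qquad\psi=vt^2,\qquad f=t^3(2-t).
\]
Denoting derivatives in $v$ by a prime, we have
\begin{equation}\label{eq:alg}
\psi'=t(2-t),\qquad\psi\psi'=fv,\qquad\psi\psi''=2t^2(1-t)^2,\qquad|vf'|\le6t^2 .
\end{equation}
For a Lipschitz function $\phi$ with compact support in $\Sigma$, we claim that
\begin{equation}\label{eq:cacc}
\int|\nabla(\psi\phi)|^2+\int(vt)^4\phi^2\le CI,\qquad I=\int_{\{v>\lambda\}}\big(v^2|\nabla\phi|^2+\lambda^4\phi^2\big).
\end{equation}

We use Simons' identity without expanding the derivatives of the ambient curvature:
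\[
\Delta A_{ij}=-v^2A_{ij}+\nabla^lB_{lij}+O(\lambda^2v),
\]
where $B_{lij}=\nabla_lA_{ij}-\nabla_iA_{lj}+g_{li}\nabla^aA_{aj}$. By the Codazzi equation and minimality, $|B|\le C\lambda^2$. Multiplying by $f\phi^2A^{ij}$ and integrating by parts gives
\begin{multline*}
\int\big(f|\nabla A|^2+vf'|\nabla v|^2\big)\phi^2+2\int fv\phi\langle\nabla\phi,\nabla v\rangle\\
\le\int fv^4\phi^2+C\lambda^2\int\big(fv^2\phi^2+t^2|\nabla A|\phi^2+fv|\phi||\nabla\phi|\big).
\end{multline*}
Stability, tested with $\psi\phi$, gives
\begin{equation}\label{eq:stab}
\int(vt)^4\phi^2=\int v^2\psi^2\phi^2\le\int|\nabla(\psi\phi)|^2+C\lambda\int(vt)^3\phi^2 .
\end{equation}
We add the two inequalities and expand $|\nabla(\psi\phi)|^2$. The terms containing $\langle\nabla\phi,\nabla v\rangle$ cancel because $\psi\psi'=fv$. Moreover $vf'-(\psi')^2=\psi\psi''-f$ and $fv^4-v^2\psi^2=2\lambda(vt)^3$. We obtain
\begin{multline}\label{eq:sum}
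\int\Big(f\big(|\nabla A|^2-|\nabla v|^2\big)+\psi\psi''|\nabla v|^2\Big)\phi^2\\
\le C\lambda\int(vt)^3\phi^2+C\lambda^2\int t^2|\nabla A|\phi^2+CI .
\end{multline}

The tensor $\nabla A$ is totally symmetric and trace-free up to an error $O(\lambda^2)$. The refined Kato inequality of \cite{SSY75} therefore gives $|\nabla v|\le\sqrt{k/(k+2)}\,|\nabla A|+C\lambda^2$, whence
\[
|\nabla A|^2-|\nabla v|^2\ge\tfrac1{k+2}|\nabla A|^2-C\lambda^4 .
\]
Since $f\ge t^3\ge t^4$, Young's inequality absorbs the middle term on the right of \eqref{eq:sum}. What remains on the left controls $\int(t^3+t^2(1-t)^2)|\nabla v|^2\phi^2$. By \eqref{eq:alg} and $t+(1-t)^2\ge\frac34$, this in turn controls $\int|\nabla\psi|^2\phi^2$. Using \eqref{eq:stab} a second time, we arrive at
\[
\int|\nabla(\psi\phi)|^2+\int(vt)^4\phi^2\le C\lambda\int(vt)^3\phi^2+CI .
\]
As $C\lambda(vt)^3\le\frac12(vt)^4+C'\lambda^4$ on $\{v>\lambda\}$, the claim \eqref{eq:cacc} follows.

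Next we apply the Michael--Simon inequality \cite{MS73}, in the Euclidean metric, to $(\psi\phi)^2$. By \eqref{eq:comp} the Euclidean mean curvature is at most $C(1+v)$. Thus
\[
\|\psi\phi\|^2_{L^{2k/(k-1)}}\le C\int\big(|\nabla(\psi\phi)|^2+(1+v^2)\psi^2\phi^2\big).
\]
Since $v\psi=(vt)^2$, and $\lambda^4\le4v^2$ on $\{v>\lambda\}$, the inequality \eqref{eq:cacc} yields
\begin{equation}\label{eq:sob}
\|\psi\phi\|^2_{L^{2k/(k-1)}}\le C\int_{\{v>\lambda\}}v^2\big(|\nabla\phi|^2+\phi^2\big).
\end{equation}

If $\Sigma$ has singularities, \eqref{eq:sob} remains true for bounded Lipschitz $\phi$ whose support is merely relatively compact in $U$. Indeed, $\mathscr H^{k-4}(S)=0$, and area ratios are locally bounded by the monotonicity formula. So over any compact part of $U$ there are cut-off functions $\zeta_j\to1$ that vanish near $S$ and have $\int|\nabla\zeta_j|^4\to0$. For $\eta\in C_c^\infty(U)$, we apply \eqref{eq:cacc} to $(\eta\zeta_j)^2$ and use $v\le vt+\lambda$ and Young's inequality to get
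\[
\int v^4(\eta\zeta_j)^4\le C\int\big(|\nabla(\eta\zeta_j)|^4+\eta^4\big).
\]
Hence $v^4$ is locally integrable up to $S$, and $\int v^2|\nabla\zeta_j|^2\to0$. We may then apply \eqref{eq:sob} to $\phi\zeta_j$ and let $j\to\infty$.

\subsection{The iteration}

For $j\ge0$ put $\lambda_j=(2-2^{-j})\Lambda$, $s_j=\frac12(1+2^{-j})$ and
\[
\Omega_j=\cB_{s_j}(p)\cap\{v>\lambda_j\},\qquad Y_j=\Lambda^{-2}\int_{\Omega_j}v^2 .
\]
The area of $\Omega_j$ is at most $Y_j$, and this is the only area bound we need.

Apply \eqref{eq:sob} with $\lambda=\lambda_j$ and with a function $0\le\phi\le1$ that equals $1$ on $\cB_{s_{j+1}}(p)$, vanishes outside $\cB_{s_j}(p)$, and has $|\nabla\phi|\le2^{j+2}$. On $\Omega_{j+1}$ we have $t\ge2^{-j-2}$, hence $v\le4^{j+2}\psi$. H\"older's inequality gives
\[
Y_{j+1}\le16^{j+2}\Lambda^{-2}\,|\Omega_{j+1}|^{1/k}\,\|\psi\phi\|^2_{L^{2k/(k-1)}}\le C\,64^j\,Y_j^{1+1/k}.
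\]
Choose $\e_0$ with $C\e_0^{1/k}\le64^{-k}$. As $Y_0\le\e_0$, induction shows that $Y_j\le64^{-kj}\e_0$. Therefore $v\le2\Lambda$ on $\cB_{1/2}(p)$, and Lemma \ref{lem:eps} is proved. \qed

\section{A non-proper example}\label{app:B}

Here we prove Proposition \ref{prop:5}. The hypersurface will have one planar end and two cylindrical ends that spiral inside a compact set.

\subsection{The construction}

Take a closed oriented surface of constant curvature $-\frac78$. On it take a simple geodesic $\Gamma\simeq\R$ whose two ends spiral onto closed geodesics, and a small disc, centred at $o\in\Gamma$, that meets $\Gamma$ only in a diameter. We replace this disc by a rotationally symmetric one, with metric $dt^2+j(t)^2d\vartheta^2$ for $t\le t_2$, whose curvature $K$ has the following properties:
\begin{itemize}
\item $K=-1$ for $t\le t_1$, and $-1<K\le-\frac34$ for $t>t_1$;
\item $K$ is non-decreasing near $t_1$, and equals $-\frac78$ near $t_2$.
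\end{itemize}
Since $(j'^2-\frac78j^2)'=-2(K+\frac78)jj'$, the new disc fits smoothly provided $\int(K+\frac78)jj'\,dt=0$. This is arranged by letting $K$ exceed $-\frac78$ on a suitable interval. The curve $\Gamma$ remains a geodesic of the resulting surface $F$.

Let $N=F\times S^{n-2}$ with the product metric $g_N$, so that $R_N\ge2(K+1)$. Fix $p=(o,\omega)\in N$, let $\theta$ be the distance from $\omega$ in $S^{n-2}$, and put
\[
D=\cosh t-\cos\theta,\qquad G=D^{-(n-2)/2}.
\]
Near $p$ the manifold $N$ is isometric to $\mathbb H^2\times S^{n-2}$. The latter is the complement of a line in $\R^n$ with the metric $\varrho^{-2}|d\xi|^2$, where $\varrho$ is the distance from the line and $\varrho(p)=1$. In this model $|\xi-p|^2=2\varrho D$. In the inverted coordinates $x=(\xi-p)/|\xi-p|^2$ we therefore have
\begin{equation}\label{eq:inv}
D^{-2}g_N=4|dx|^2,\qquad D=\tfrac12|x|^{-2}\big(1+O_\infty(|x|^{-1})\big).
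\end{equation}
In particular the conformal Laplacian $\mathcal L=-\frac{4(n-1)}{n-2}\Delta+R_N$ annihilates $G$ where $t\le t_1$.

For $t>t_1$ the Riccati equation gives $|j'/j-\coth t|\le\int_{t_1}^t(K+1)\le C(K+1)$. Let $\eta(t)$ be a cut-off function supported in $[0,t_2)$ and equal to $1$ near $[0,t_1]$. Comparing $\mathcal L$ with the operator of the model, we get $|\mathcal L(\eta G)|\le C(K+1)$ on $N\setminus\{p\}$. Hence $\mathcal L(1+\e\eta G)\ge0$ for small $\e>0$, and
\[
M=N\setminus\{p\},\qquad g=e^{2w}g_N,\qquad w=\tfrac2{n-2}\log(1+\e\eta G),
\]
has non-negative scalar curvature. Near $p$ we have $g=4(\e+D^{(n-2)/2})^{4/(n-2)}|dx|^2$. By \eqref{eq:inv}, after a dilation of the coordinates, $g$ is asymptotically Schwarzschildean with positive mass.

The hypersurface $\Sigma=(\Gamma\times S^{n-2})\setminus\{p\}$ is complete, embedded, unbounded and not proper. It is totally geodesic because $\partial_\nu w=0$. We have $V=O(|x|^{-n})$ on its planar end and $V=K\le-\frac34$ on its cylindrical ends. Thus $V^+$ is integrable, and $Q(\phi)=+\infty$ whenever $\phi$ is a non-zero constant outside a compact set. It remains to show that $\Sigma$ is stable.

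\subsection{Stability}

Area for $g$ is area for $g_N$ with density $e^{kw}$. It therefore suffices to find $h>0$ on $(\R\times S^{k-1})\setminus\{p\}$ such that
\[
Lh=\Delta h+k\langle\nabla w,\nabla h\rangle+\big(K-k\nabla^2w(\nu,\nu)\big)h\le0,
\]
where everything is computed with $g_N$. Let $s$ be arclength on $\Gamma$ from $o$, and extend $D$ to $\Sigma$ as $\cosh s-\cos\theta$. Then
\[
|\nabla D|^2=D(2\cosh s-D),\qquad\Delta D=k\cosh s-(k-1)D,
\]
and $\nabla^2D(\nu,\nu)=\cosh s$ for $|s|\le t_1$. Put
\[
z=\frac{\cosh s}D-\frac12\ge0,\qquad\mu=\frac{\e G}{1+\e G}.
\]
For $|s|\le t_1$ we have $D\,dw/dD=-\mu$ and $2D\,d\mu/dD=-(k-1)\mu(1-\mu)$. If $h$ is a function of $D$ and $\ell=Dh'/h$, it follows that in this region
\begin{equation}\label{eq:Lh}
\frac{Lh}h=z\big(2\ell^2+(k-2)\ell+2D\ell'-2k\mu\ell+k\mu\big)-\Big(1+\frac{k-2}2\ell-\frac k2\mu\Big).
\end{equation}
With $\mu=0$, the same expression equals $(\Delta h-h)/h$ on all of $\Sigma$.

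We first choose $h_0(D)>0$, independent of $\e$, with $\ell=-\frac12$ near $D=0$ and $\Delta h_0-h_0\le-\frac12h_0$. If $k=3$, take $h_0=D^{-1/2}$. If $k\ge4$, let $\ell$ increase from $-\frac12$ to $-\frac1k$ with $2D\ell'\le\frac1{2k}$, over an interval of values of $D$ so small that $z\ge k^2$, and let it be constant afterwards. With $\mu=0$, the first bracket in \eqref{eq:Lh} is then at most $-\frac1{2k}$. The second is at least $\frac32-\frac k4$ everywhere, and at least $\frac12$ once $\ell=-\frac1k$. This gives the required inequality.

Now let $h=e^{-2w}h_0$. Near $p$ it has $\ell=2\mu-\frac12$, and with $y=2\mu-1\in(-1,1)$ the formula \eqref{eq:Lh} becomes
\[
\frac{Lh}h=-\frac{k-3}2\,zy^2-\frac{k-4}4\,y-\frac12 .
\]
This is negative if $k=3$, and also if $k\ge4$ and $z$ is large. Hence $Lh<0$ on $\{D\le D_0\}$, for some $D_0>0$ independent of $\e$. On $\{D\ge D_0\}$ the function $w$ vanishes for $|s|\ge t_2$, and it is $O(\e)$ together with its first two ambient derivatives. There we have
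\[
\frac{Lh}h\le-\frac12+(K+1)+O(\e)\le-\frac14+O(\e).
\]
So $\Sigma$ is stable for small $\e$, and Proposition \ref{prop:5} is proved. \qed

\end{document}
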